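\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\begin{document}

\begin{center} {\bf \Large A classification of $C_0$-discrete subgroups of Diff(I)} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

ABSTRACT: {\Small We determine which groups act faithfully and $C_0$-discretely on the closed interval by $C^1$ diffeomorphisms. They are the discrete subgroups of $\Aff_+(\R)^p\times L$, where $L$ has subexponential growth and is an extension of a countable left-orderable group by $\R^q$. In class $C^2$ the factor $L$ disappears, and the Zassenhaus Lemma holds with the sharp constant $(3+\sqrt5)/2$.}

\vspace{1cm}

Let $G=\Diff_+(I)$ be the group of increasing $C^1$ diffeomorphisms of $I=[0,1]$. A subgroup $\Gamma\le G$ is {\em $C_0$-discrete} if there is $\epsilon>0$ such that every non-trivial element of $\Gamma$ moves some point by more than $\epsilon$. It is {\em irreducible} if it has no global fixed point in $(0,1)$.

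The model for the study of these groups is the Zassenhaus Lemma: elements of a connected Lie group which are close enough to the identity and generate a discrete group generate a nilpotent one (see {\bf [R]}). Looking for an analogue in $G$, Akhmedov {\bf [A1]} showed that the commutator subgroup of a $C_0$-discrete group has no free subsemigroup on two generators. He deduced that $C_0$-discrete groups are solvable in class $C^{1+c}$ and metabelian in class $C^2$, and he asked which metabelian groups occur {\bf [A2}, Question 2{\bf ]}. The strongest statements so far are Theorems A$'$, B$'$, C$'$ of {\bf [A3]}. They exclude free subsemigroups from the whole group, and assert that it is virtually nilpotent in class $C^{1+c}$ and virtually abelian in class $C^2$. The arguments of both papers are carried out for irreducible groups, and we will see that the general case is different.

Our aim is to replace these necessary conditions by a classification. Write $\Aff$ for the group of increasing affine maps of $\R$. We call a locally compact group {\em subexponential} if, for every compact subset $U$, the left Haar measure of $U^n$ is at most $e^{o(n)}$. For a discrete group, this means that no finitely generated subgroup has exponential growth. A Lie group $L$ is {\em admissible} if it is subexponential, its identity component $L^0$ is isomorphic to $\R^q$ for some $q\ge0$, and $L/L^0$ is countable and left-orderable.

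{\bf Theorem A.} A group admits a faithful $C_0$-discrete representation in $G$ if and only if it is isomorphic to a discrete subgroup of $\Aff^p\times L$ for some $p\ge0$ and some admissible $L$. Moreover, if $\Gamma\le G$ is $C_0$-discrete, then

(a) $[\Gamma,\Gamma]$ is subexponential;

(b) $\Gamma$ has a normal subgroup $N\cong\Z^k$, $k\geq 0$, such that $\Gamma/N$ is left-orderable and subexponential. In particular, $\Gamma$ is amenable.

With a H\"older condition on the derivatives, the growth of $L$ becomes polynomial.

{\bf Theorem B.} A finitely generated group admits a faithful $C_0$-discrete representation in $\Diff_+^{1+c}(I)$ for some $c>0$ if and only if it is isomorphic to a discrete subgroup of $\Aff^p\times L$, where $L$ is admissible, compactly generated and of polynomial growth. Such a group is virtually polycyclic.

In class $C^2$ we answer Akhmedov's question and obtain a Zassenhaus Lemma in the original sense. Put $\kappa=(3+\sqrt5)/2$.

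{\bf Theorem C.} (a) A group admits a faithful $C_0$-discrete representation in $\Diff_+^2(I)$ if and only if it is isomorphic to a discrete subgroup of $\Aff^p$ for some $p$. The representation can then be chosen of class $C^\infty$.

(b) A $C_0$-discrete subgroup of $\Diff_+^2(I)$ generated by elements $g$ with $\kappa^{-1}<g'<\kappa$ is abelian. This fails if the inequalities are not strict.

The basic example is the subgroup $\Sigma\le\Aff^2$ generated by
$$t(y_1,y_2)=(\kappa y_1,\kappa^{-1}y_2),\qquad a(y_1,y_2)=(y_1+\eta,y_2+\eta),\qquad \eta>0.$$
Since $\kappa+\kappa^{-1}=3$, its translations form the lattice spanned by $(\eta,\eta)$ and $(\kappa\eta,\kappa^{-1}\eta)$. So $\Sigma$ is discrete, and it acts $C_0$-discretely by $C^\infty$ diffeomorphisms, with one affine factor on each half of $I$. As $\kappa>2$, the elements $t$ and $at$ generate a free semigroup. Hence $[\Gamma,\Gamma]$ cannot be replaced by $\Gamma$ in Theorem A(a), and Theorems A$'$, B$'$, C$'$ of {\bf [A3]} are false for reducible groups.

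For irreducible groups the affine factors do not occur. The same holds under the following stronger forms of discreteness, considered in {\bf [A1]}.

{\bf Definition 1.} A subgroup $\Gamma\le G$ is {\em $C_0$-strongly discrete} if, for some $x_0\in(0,1)$, the numbers $|g(x_0)-x_0|$ with $g\in\Gamma\setminus\{1\}$ are bounded away from zero. It is {\em strongly discrete} if the same is true of the numbers $|g'(x_0)-1|$.

{\bf Theorem 1.} For a non-trivial group $\Gamma$ the following are equivalent:

(i) $\Gamma$ admits a faithful irreducible $C_0$-discrete representation in $G$;

(ii) $\Gamma$ admits a faithful $C_0$-strongly discrete representation in $G$;

(iii) $\Gamma$ is countable, left-orderable and subexponential.

{\bf Theorem 2.} For every $c>0$, every finitely generated strongly discrete subgroup of $\Diff_+^{1+c}(I)$ is virtually nilpotent.

The implication (iii) $\Rightarrow$ (ii) is due to Kim, Matte Bon, de la Salle and Triestino {\bf [KMST]}. Theorems 1 and 2 of {\bf [A1]} rule out such discrete groups when they have uniform exponential growth and are generated near the identity. The two theorems above need neither the uniformity nor the neighborhood.

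{\bf Remark 1.} Exponential growth is a weaker hypothesis than the presence of a free subsemigroup, even inside $G$. Let $\Omega$ be the left-orderable Grigorchuk--Mach\`\i{} group of intermediate growth. It maps onto the first Grigorchuk group $\bar\Omega$, which is infinite, residually finite and torsion (see {\bf [N1]}). Put $\Gamma=\Z^{(\bar\Omega)}\rtimes\Omega$. This group maps onto $\Z\wr\bar\Omega$, and $[\bar\Omega,\bar\Omega]$ is infinite and finitely generated, so neither $\Gamma$ nor $[\Gamma,\Gamma]$ is subexponential. Every element has a power in the subexponential group $\Z^{(\bar\Omega)}\times\ker(\Omega\to\bar\Omega)$, so there is no free subsemigroup. The quotients $\Z^F\rtimes\Omega$, where $F$ is a finite quotient of $\bar\Omega$, are left-orderable and subexponential, and they separate the elements of $\Gamma$. By {\bf [KMST]}, the $n$-th of them acts faithfully on an interval, with generators $1/n$-close to the identity in $C^1$ and tangent to it at the ends. Lining up these actions embeds $\Gamma$ in $G$.

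{\bf Remark 2.} Let $\lambda$ be a Salem number of degree four. The group $\Z[\lambda]\rtimes_\lambda\Z$ is discrete in $\Aff^2\times(\mathbb{C}\rtimes\Z)$, where $\Z$ acts on $\mathbb C$ by rotations, so it occurs in Theorem B. It does not occur in Theorem C, because its generator acts on the commutator subgroup with non-real eigenvalues. We do not determine the best exponent $c$ for a given group in Theorem B. For nilpotent groups, without the discreteness requirement, that problem is solved in {\bf [EK]}.

\vspace{1cm}

\begin{center} {\Large Proofs of Theorems 1 and 2} \end{center}

The starting idea comes from {\bf [A1]}: push finitely many points towards an end of the interval, apply the pigeonhole principle there, and pull back. We let the pushing word grow with $n$, which allows us to count a whole ball instead of a set of positive words.

If $\Gamma$ is $C_0$-discrete with constant $\epsilon\le 1$, a {\em test set} is a finite subset of $(0,1)$ cutting $I$ into intervals of length at most $\epsilon/2$. By monotonicity, an element of $\Gamma$ which moves each point of a test set by at most $\epsilon/2$ is trivial. A {\em component} of a subgroup of $G$ is a connected component of the complement of its set of global fixed points.

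Let $H\le G$ be generated by a finite symmetric set $S$ containing $1$. On a component $(a,b)$ of $H$ we measure distances in the coordinate $y=\log\frac{x-a}{b-x}$. These distances dominate the ordinary ones. We write $Dg$ for the derivative in this coordinate, and keep $g'$ for the ordinary derivative. Since
$$Dg=g'(x)\,\frac{(x-a)(b-x)}{(g(x)-a)(b-g(x))},$$
every $g\in H$ satisfies
\begin{equation}\label{e:ends}
\sup_y|g(y)-y|<\infty,\qquad Dg(y)\to1\ \text{ as } |y|\to\infty .
\end{equation}

The map $\sigma(y)=\max_{s\in S}s(y)$ is a homeomorphism of the component, with $\sigma(y)>y$ and $\sigma^{-1}(y)=\min_{s\in S}s(y)$. The {\em level} of $y$ is the integer $\ell=\ell(y)$ such that $\sigma^\ell(0)\le y<\sigma^{\ell+1}(0)$. An element of $S$ changes the level by at most one. At every point, some element of $S$ raises the level by one, and some element lowers it by one. Also, $|\ell(y)|\to\infty$ if and only if $|y|\to\infty$.

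Let $z=f_M\cdots f_1$ be a word whose letters belong to $H$. Its {\em suffixes} are the words $z_k=f_k\cdots f_1$, $0\le k\le M$. Its {\em cost} at a point $x$ of a component is
$$\sum_{k=1}^M\ \max_{|y-z_k(x)|\le1}\big|\log D(f_k^{-1})(y)\big| .$$
For letters from a fixed finite set, (\ref{e:ends}) shows that the terms of this sum are bounded, and that a term is small when $|\ell(z_k(x))|$ is large.

{\bf Lemma 1.} Let $x_1,\dots,x_r$ be points not fixed by $H$, and let $0<\delta\le1$. Let $Z$ be a set of words of length at most $M$ and of cost at most $\Lambda$ at every $x_i$. Suppose their letters move points of the corresponding components by at most $d$. Then $Z$ splits into at most $(2+2dMe^\Lambda/\delta)^r$ classes with the following property. If $z,\tilde z$ are in the same class and $w=z^{-1}\tilde z$, then $|\zeta w(x_i)-\zeta(x_i)|\le\delta$ for all $i$ and all suffixes $\zeta$ of $z$.

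{\bf Proof.} Sort the words by the integer parts of the $r$ numbers $z(x_i)e^\Lambda/\delta$. For $\zeta=z$ the distance in question is at most $\delta e^{-\Lambda}$. Now remove the letters of $z$ from the left, one at a time. As long as the distance is at most $1$, each removal multiplies it by at most the exponential of the corresponding term of the cost. So it never exceeds $\delta$. $\square$

{\bf Lemma 2.} Let $x_1,\dots,x_r$ be points not fixed by $H$. Let $s_1,s_2,\ldots\in S$ be such that the words $W_k=s_k\cdots s_1$ satisfy
\begin{equation}\label{e:escape}
\liminf_{k\to\infty}|\ell(W_k(x_i))|/k>0,\qquad 1\le i\le r.
\end{equation}
Then there is an integer $\nu\ge1$ with the following property. Let $0<\delta_n\le1$ with $\log\delta_n=o(n)$, put $W=W_{\nu n}$, and fix a word of length $n$ for each element of $S^n$. Then $S^n$ splits into $e^{o(n)}$ classes such that, for $u,v$ in the same class, $w=W^{-1}u^{-1}vW$ satisfies
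$$|\zeta w(x_i)-\zeta(x_i)|\le\delta_n$$
for all $i$ and all suffixes $\zeta$ of $uW$.

If the $x_i$ lie in a single component, a sequence satisfying (\ref{e:escape}) always exists.

{\bf Proof.} Choose $\nu$ so that $|\ell(W_{\nu n}(x_i))|\ge2n$ for large $n$. The cost of $W$ at $x_i$ is $o(n)$, because its terms tend to zero. The letters of $u$ then act at levels of absolute value at least $n$, so they also contribute $o(n)$, uniformly in $u$. Apply Lemma 1 to the words $uW$. For the last statement, choose each $s_k$ to raise the level of the current image of the leftmost $x_i$. $\square$

{\bf Proof of Theorem 1.} Assume (i). Then $\Gamma$ is countable, being a discrete subset of a separable metric space. It is left-orderable, since it acts faithfully on $I$.

Let $x_1<\dots<x_r$ be a test set, and let $S\subset\Gamma$ be finite, symmetric and contain $1$. By irreducibility, some $g\in\Gamma$ satisfies $g(x_1)>x_r$. After adding $g^{\pm1}$ to $S$, all the $x_i$ lie in one component of $\langle S\rangle$. Apply Lemma 2 with $\delta_n=\epsilon/2$. The empty suffix shows that $w=1$ whenever $u,v$ are in the same class. So the classes are singletons, and $|S^n|=e^{o(n)}$. This proves (iii).

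Assume (iii). By {\bf [KMST}, Theorem 3.1{\bf ]}, or by Lemma 8 below with $L=\Gamma\times\R$, there is a $C^1$ action on $I$ and an open interval whose images under distinct elements are disjoint. Its midpoint serves as $x_0$ in (ii). Finally, (i) follows from (ii) by restricting to the closure of the component which contains $x_0$. $\square$

We will use twice the theorem of Navas {\bf [N1}, Theorem B{\bf ]} that a finitely generated subgroup of $\Diff_+^{1+c}(I)$ of subexponential growth is virtually nilpotent.

{\bf Proof of Theorem 2.} We may assume $c\le1$. Let $H=\langle S\rangle$ be strongly discrete at $x_0$. If $H$ fixes $x_0$, then $g\mapsto g'(x_0)$ is an injective homomorphism, and $H$ is abelian.

Otherwise, apply Lemma 2 to the point $x_0$ with $\delta_n=n^{-2/c}$. Subdivide the classes according to the integer part of $n\log(uW)'(x_0)$, which takes $O(n^2)$ values. Let $u,v$ be in the same class, and put $z=uW$. The chain rule, the H\"older condition and the estimate for suffixes give
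$$|\log z'(w(x_0))-\log z'(x_0)|=O(n\delta_n^c)=O(1/n).$$
Since $z'(w(x_0))\,w'(x_0)=(vW)'(x_0)$, we get $\log w'(x_0)=O(1/n)$. For large $n$ this forces $w=1$. Hence $|S^n|=e^{o(n)}$, and Navas' theorem applies. $\square$

\vspace{1cm}

\begin{center} {\Large Proofs of Theorems A, B and C} \end{center}

When there are several components, it may be impossible to push all the test points to the ends at cost $o(n)$. This is what happens for $\Sigma$. It can always be done at cost $O(n)$, and commutators move points so slowly near the ends that they add nothing to this cost. The resulting estimate, Lemma 3, forces every minimal piece of the action to be affine.

In Lemmas 3--6, $\Gamma$ is a $C_0$-discrete subgroup of $G$. We use the following form of ping-pong. If $M$ maps send an interval onto pairwise disjoint subintervals of itself, then their $M^n$ products of length $n$ are distinct.

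{\bf Lemma 3.} Let $S\subset\Gamma$ be finite, symmetric and contain $1$, and let $H=\langle S\rangle$. There is a constant $C$ such that, for every finite symmetric set $T\subset[H,H]$,
$$\limsup_{n\to\infty}\frac1n\log|(S\cup T)^n|\le C .$$
Consequently, $[\Gamma,\Gamma]$ is subexponential.

{\bf Proof.} We begin with the computation behind Thurston's stability theorem {\bf [Th]}. On a component of $H$, put $d_g(y)=g(y)-y$ and $\Delta(y)=\max_{s\in S}|d_s(y)|$. By (\ref{e:ends}) and the Mean Value Theorem, as $|y|\to\infty$,
$$d_{gf}=d_f+d_g\circ f=d_f+d_g+o(|d_f|).$$
By induction on the word length, $d_g=O(\Delta)$ for all $g\in H$. Therefore $d_{gf}=d_g+d_f+o(\Delta)$, and $d_h=o(\Delta)$ for $h\in[H,H]$. Also $d_{s^{-1}}=-d_s+o(\Delta)$, so both $\sigma(y)-y$ and $y-\sigma^{-1}(y)$ equal $(1+o(1))\Delta(y)$. Thus, when $|y|$ is large, every $h\in T$ satisfies $\sigma^{-1}(y)\le h(y)\le\sigma(y)$, and changes the level of $y$ by at most one.

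Let $x_1,\dots,x_r$ be those points of a test set which are not fixed by $H$. Given $n$, we build a word $W$ in $r$ stages. At stage $i$ we apply $2^{r-i+1}n$ letters of $S$, each of which increases by one the absolute value of the level of the current image of $x_i$. The later stages have total length $(2^{r-i+1}-2)n$. Hence $|\ell(W(x_i))|\ge2n$ for all $i$. The length of $W$ is at most $2^{r+1}n$, so its cost at each $x_i$ is at most $C_1n$, where $C_1$ does not depend on $T$.

Let $n$ be large and let $u$ be a word of length $n$ in $S\cup T$. By the first paragraph, the images of $W(x_i)$ under the suffixes of $u$ stay at levels of absolute value at least $n$. So $uW$ has cost at most $C_1n+o(n)$. By Lemma 1 with $\delta=\epsilon/2$, the words $uW$ split into at most $e^{rC_1n+o(n)}$ classes, and words in the same class represent the same element. We may take $C=rC_1$.

Finally, a finite symmetric subset $T\ni1$ of $[\Gamma,\Gamma]$ lies in $[H,H]$ for some such $H$. Applying the estimate to $T^k$ gives $k\lim_n\frac1n\log|T^n|\le C$ for every $k$. So the limit is zero. $\square$

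{\bf Lemma 4.} Every minimal action of a subgroup $H\le\Gamma$ on $\R$ by increasing homeomorphisms is conjugate to an affine action. The affine coordinate is unique up to an affine change.

{\bf Proof.} Suppose that some $h\in[H,H]$ acts non-trivially and has a fixed point. Reversing the orientation and inverting $h$ if necessary, we find a component $(a,b)$ of $\{h(y)\ne y\}$ with $a$ finite, on which $h(y)>y$. By minimality there is $g\in H$ with $a_1=g(a)\in(a,b)$. Put $b_1=g(b)\le\infty$.

{\em Case 1: $b_1\le h(a_1)$.} The maps $h^kg$, $k\in\Z$, send $(a,b)$ onto pairwise disjoint subintervals of itself. Choose $S$ with $g\in S$ and $h\in[\langle S\rangle,\langle S\rangle]$, and let $T=\{h^k:|k|\le M\}$. Then $|(S\cup T)^{2n}|\ge M^n$. For large $M$ this contradicts Lemma 3.

{\em Case 2: $h(a_1)<b_1$.} Put $f=ghg^{-1}$ and choose $b_2\in(h(a_1),b_1)$. For large $m$, the elements $f^{-m}$ and $hf^{-m}$ of $[H,H]$ send $[a_1,b_2]$ onto disjoint subintervals of itself. This again contradicts Lemma 3.

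Let $\bar H$ be the image of $H$. We have shown that $F=[\bar H,\bar H]$ acts freely. If $F$ is trivial, the fixed point set of every element is invariant, so $\bar H$ acts freely; in this case we put $F=\bar H$ instead. Either way, $F$ is a non-trivial normal subgroup which acts freely, and $\bar H/F$ is abelian.

We conclude with an argument of Plante {\bf [P]}. By H\"older's theorem, a free action on $\R$ is semi-conjugate to an action by translations. So if $F$ is not cyclic, it preserves a non-atomic Radon measure, unique up to a scalar, and $\bar H$ multiplies this measure by scalars. If $F$ is cyclic, it is central, and the abelian group $\bar H/F$ acts minimally on the circle $\R/F$. It preserves a probability measure, necessarily non-atomic, which we lift to $\R$. In both cases the measure has full support by minimality, and its distribution function is the required conjugacy.

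In a minimal affine group the translations are dense, and they are the elements which are trivial or have no fixed point. Their invariant Radon measure is unique up to a scalar, which gives the last statement. $\square$

{\bf Lemma 5.} Let $H\le\Gamma$ be finitely generated, and let $J$ be a component on which $H$ does not act minimally. Then there are a non-zero homomorphism $\tau_J:H\to\R$ and a non-decreasing map $\pi:J\to\R$ with $\pi(g(x))=\pi(x)+\tau_J(g)$.

{\bf Proof.} A finitely generated group acting on the line without a global fixed point has a minimal closed invariant set. This set is either discrete, or perfect and nowhere dense, or the whole line (see {\bf [N2}, Chapter 2{\bf ]}). In the discrete case $H$ acts on it by shifts, and we are done.

In the second case, collapsing the gaps gives a semi-conjugacy $\pi:J\to\R$ to a minimal action, which is affine by Lemma 4. We must show that it consists of translations; for related statements see {\bf [BMNR]}. If it does not, then in a suitable affine coordinate it contains maps $\xi\mapsto\lambda\xi$ and $\xi\mapsto\lambda\xi+1$ with $\lambda\ge2$, induced by some $g_0,g_1\in H$. Take a gap $K$ with $\pi(K)=\xi_0>0$.

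The $2^n$ positive words of length $n$ in $g_0,g_1$ send $\xi_0$ to distinct points, so they send $K$ to disjoint gaps. After $k$ letters the image of $\xi_0$ is at least $\lambda^k\xi_0$, so these gaps tend uniformly to the right end of $J$. By (\ref{e:ends}), in the logarithmic coordinate each of the $2^n$ gaps has length at least $e^{-o(n)}$, and all of them lie in an interval of length $O(n)$. This is impossible. $\square$

A {\em block} is a non-empty open interval $B\subset I$ such that, for each $g\in\Gamma$, either $g(B)=B$ or $g(B)\cap B=\emptyset$. For example, the connected components of an invariant open subset of $(0,1)$ are blocks. A block is {\em moving} if it is not $\Gamma$-invariant. It then has infinitely many disjoint images. A block is {\em affine} if its stabilizer acts minimally on it. By Lemma 4, an affine block carries an affine coordinate, in which each element of its stabilizer has a well defined {\em slope}. Elements of $\Gamma$ map affine blocks to affine blocks by affine maps.

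{\bf Lemma 6.} Every non-empty open interval $K\subset I$ contains a block or meets an affine block.

{\bf Proof.} Suppose that $K$ contains no block. An endpoint of a block $B$ belongs to the boundary of $\Gamma B$, which is closed, invariant and nowhere dense. If two points of $K$ were endpoints of blocks, the union of the two corresponding boundaries would have a complementary interval between these points, and this would be a block in $K$. So, after shrinking $K$, we may assume that it contains no endpoint of a block.

Let $K'\subset K$ be an open interval. The connected component of $\Gamma K'$ containing $K'$ is a block, so it contains $K$. Hence $\Gamma K'=\Gamma K$. Let $B$ be the connected component of $\Gamma K$ containing $K$. Any open interval $K''\subset B$ has an image which meets $K$, so $\Gamma K''\supset B$. Thus the orbit of every point of $B$ is dense in $B$. An element which sends a point of $B$ into $B$ preserves $B$, so $B$ is affine. $\square$

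The next two lemmas provide the actions needed for the converse statements. The first is the flattening trick of Muller and Tsuboi (see {\bf [Ts]}).

{\bf Lemma 7.} There is a smooth diffeomorphism $\R\to(0,1)$ which conjugates $\Aff$ to a group of $C^\infty$ diffeomorphisms of $I$, infinitely tangent to the identity at $0$ and $1$. Its derivative $\rho$ can be chosen so that $-2\le y\rho'(y)/\rho(y)\le0$.

{\bf Proof.} Take a smooth even function $\rho>0$ of integral one which satisfies these inequalities and is proportional to $1/\big(|y|\log|y|\,(\log\log|y|)^2\big)$ for large $|y|$. Near either end of $I$, the distance to the endpoint is then proportional to $\xi=1/\log\log|y|$. An affine map sends $|y|$ to $\lambda|y|+b$, so it sends $1/\xi$ to
$$1/\xi+\log\Big(1+e^{-1/\xi}\log\big(\lambda+b\exp(-e^{1/\xi})\big)\Big).$$
The second term is smooth and flat at $\xi=0$. $\square$

The second lemma adapts to Lie groups the construction of {\bf [KMST]}, which is based on summable functions that are almost invariant at infinity.

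{\bf Lemma 8.} Let $L$ be admissible, and let $\phi$ be a non-zero linear form on $V=L^0$. Then $L$ acts on $I$ by $C^1$ diffeomorphisms with derivative $1$ at the endpoints, in such a way that some open interval $J$ has the following properties: $g(J)\cap J=\emptyset$ for $g\notin V$, and $v\in V$ acts on $J\cong\R$ as the translation by $\phi(v)$. If $L$ is compactly generated and of polynomial growth, the action can be chosen of class $C^{1+c}$ for some $c>0$.

{\bf Proof.} The space $X=L/\ker\phi$ is a disjoint union of lines indexed by $L/V$. Each line has a coordinate $gv\mapsto\phi(v)$, defined up to translation, and $L$ maps lines to lines by translations. So $L$ preserves Lebesgue measure on $X$. It also preserves the lexicographic order coming from a left order on $L/V$.

For compact sets $U\subset L$ and $Y\subset X$, the measure of $U^nY$ is at most $e^{o(n)}$. Indeed, lift $Y$ to a compact set $\tilde Y\subset L$, and let $Q$ be a unit cube in $\ker\phi$. By Fubini's theorem, the measure of $U^nY$ is at most a constant times the left Haar measure of $U^n\tilde YQ$.

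We construct a continuous function $f>0$ on $X$ such that $\int f=1$ and
\begin{equation}\label{e:mod}
f(gx)/f(x)\to1\quad\text{as } x\to\infty,\quad\text{for every } g\in L.
\end{equation}
Here $x\to\infty$ means that $x$ leaves every compact set. Let $U_1\subset U_2\subset\cdots$ be compact symmetric sets which contain $1$ and exhaust $L$. Let $\psi\ge0$ be a non-zero continuous function on $X$ with compact support, and put
$$f_k(x)=\max_{n\ge0}\ \max_{u\in U_k^n}e^{-n/k}\psi(ux).$$
Each $f_k$ is continuous and bounded, and it is integrable by the previous paragraph. For $g\in U_k$ we have $f_k(gx)\le e^{1/k}f_k(x)$.

Next let $j<k$ and $g\in U_k$. If $f_j(gx)$ is positive and is attained at the index $n$, then $f_j(gx)\le e^{1/k}e^{-n(1/j-1/k)}f_k(x)$. As $x\to\infty$, this index tends to infinity. So $f_j(gx)=o(f_k(x))$.

Let $f=\sum c_kf_k$, where the $c_k>0$ are chosen so that the series converges uniformly and $\int f=1$. Then $f>0$. The two estimates give $\limsup f(gx)/f(x)\le e^{1/k}$ for all large $k$. Applying this also to $g^{-1}$ proves (\ref{e:mod}).

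The map $\theta(x)=\int_{x'<x}f$ sends the lines of $X$ diffeomorphically onto disjoint open intervals, whose union $O\subset I$ has full measure. Each $g\in L$ induces an increasing bijection of $O$, which extends to a homeomorphism of $I$. Its derivative at $\theta(x)$ is $f(gx)/f(x)$. By (\ref{e:mod}), this derivative extends, with value $1$ outside $O$, to a positive continuous function on $I$. Since $g(O)=O$ has full measure, $g$ is the integral of that function. So $g\in G$. We take $J=\theta(V/\ker\phi)$.

Suppose now that $L$ has polynomial growth. Write $x+s$ for translation along the lines of $X$; it commutes with $L$. Choose $v_1\in V$ with $\phi(v_1)=1$, and a compact symmetric generating neighborhood $U$ of $1$ containing the segment $[0,v_1]$. Let $d_0(x)$ be the least $n$ such that $x\in U^n\ker\phi$. Then $|d_0(gx)-d_0(x)|$ is bounded for each $g$, and $|d_0(x+s)-d_0(x)|\le1$ for $|s|\le1$. So
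$$d(x)=1+\int_0^1d_0(x+s)\,ds$$
is proper and $1$-Lipschitz along lines, and $|d(gx)-d(x)|$ is bounded for each $g$. For a large integer $m$, the function $d^{-m}$ is integrable, and we take $f$ proportional to it.

Fix $g$ and put $\beta(x)=\log\big(f(gx)/f(x)\big)$. There is a constant $C$ such that, for $|s|\le1$,
$$|\beta(x)|\le\frac C{d(x)},\qquad|\beta(x+s)-\beta(x)|\le\frac{C|s|}{d(x)},\qquad|\theta(x+s)-\theta(x)|\ge\frac{|s|}{C\,d(x)^m}.$$
Let $x<x'$. If $x'=x+s$ with $s\le1$, use the last two inequalities. Otherwise $[x,x']$ contains both $[x,x+1]$ and $[x'-1,x']$, and we use the first and the last. In both cases $|\beta(x)-\beta(x')|\le C'|\theta(x)-\theta(x')|^{1/m}$. Since $O$ is dense, $g$ is of class $C^{1+1/m}$. $\square$

{\bf Proof of Theorem A.} Let $\Gamma\le G$ be $C_0$-discrete. Part (a) is contained in Lemma 3.

{\em Step 1: the elements which preserve all blocks.} Cut $I$ into intervals $K_i$ of length at most $\epsilon/4$. By Lemma 6, for each $i$ there is a block $B_i$ which is contained in $K_i$, or is affine and meets $K_i$. Points $x_i\in B_i\cap K_i$ form a test set.

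For a finite family $\cB$ of blocks containing the $B_i$, let $\Gamma_\cB$ be the group of elements which preserve every member of $\cB$. The actions on the affine members define a homomorphism from $\Gamma_\cB$ to a power of $\Aff$. An element whose image is close to the identity moves every $x_i$ by at most $\epsilon/2$, so it is trivial. Thus $\Gamma_\cB$ embeds as a discrete subgroup of a power of $\Aff$.

Discrete subgroups of connected solvable Lie groups are polycyclic (Mostow; see {\bf [R}, Chapter III{\bf ]}). Choose $\cB$ so that $P=\Gamma_\cB$ has the least possible Hirsch length. For any block $B$, the group $\Gamma_{\cB\cup\{B\}}$ then has finite index in $P$. So the $P$-orbit of $B$ is finite, and since the action preserves the order, $P$ preserves $B$. Therefore $P$ is the group of elements which preserve all blocks. In particular it is normal, and it does not change if we enlarge $\cB$.

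{\em Step 2: $P$ acts by translations on every moving affine block $B$.} Two affine maps with slopes less than $1/2$ and distinct fixed points send the segment between these points onto disjoint subsegments. It follows that an element of $[\Gamma,\Gamma]$ which preserves $B$ has slope $1$ on $B$. Otherwise a power of it and a conjugate of that power would generate a free semigroup, contrary to (a).

Suppose that some $g\in P$ has slope $\lambda\ne1$ on $B$. Passing to a power, we may assume $\lambda<1/2$. For $u\in\Gamma$, the commutator $g^{-1}u^{-1}gu\in P$ has slope $1$ on $B$, so $g$ has slope $\lambda$ on $u(B)$. By minimality, some conjugate of $g$ has slope $\lambda$ and a different fixed point on $u(B)$. This conjugate lies in $P$, so one of finitely many generators $h$ of $P$ moves the fixed point of $g$ in $u(B)$.

Then $g$ and $hgh^{-1}$ send a segment of $u(B)$ onto disjoint subsegments. So one of them has ordinary derivative at most $1/2$ at some point of $u(B)$. It also has derivative $1$ at some point of $u(B)$, since it preserves this interval. The intervals $u(B)$ can be arbitrarily short, and only finitely many maps $g$, $hgh^{-1}$ are involved. This contradicts the uniform continuity of their derivatives.

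{\em Step 3: the groups $N$ and $L$.} Let $p$ be the number of invariant affine blocks in $\cB$. The actions on them give a homomorphism $\Gamma\to\Aff^p$. Let $N$ consist of the elements of $P$ with slope $1$ on these $p$ blocks. It is normal in $\Gamma$. By Steps 1 and 2, the translation lengths on the affine members of $\cB$ embed $N$ as a discrete subgroup of a vector space. Hence $N\cong\Z^k$, and this embedding extends to an injective linear map on $N_\R=N\otimes\R$.

The group $\Gamma/P$ acts faithfully on the disjoint union of the orbits of the members of $\cB$, preserving the natural order of each orbit. So it is left-orderable. The group $P/N$ is torsion-free abelian. Therefore $\Gamma/N$ is left-orderable.

For a moving affine block $B$, let $\phi_B:N_\R\to\R$ be the linear extension of the translation length on $B$. Let $E$ be the intersection of the kernels of all these forms. It is invariant under conjugation by $\Gamma$. Put $V=N_\R/E$. After adding finitely many moving blocks to $\cB$, the formula $\|v\|=\max|\phi_B(v)|$, with $B$ running over the moving affine members of $\cB$, defines a norm on $V$.

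Writing $\bar v$ for the image of $v\in N$ in $V$, define
$$L=(V\rtimes\Gamma)/\{(-\bar v,v):v\in N\},$$
where $\Gamma$ has the discrete topology. This is a Lie group with $L^0=V$ and $L/L^0=\Gamma/N$. Consider the natural homomorphism $\Gamma\to\Aff^p\times L$. The preimage of the open subgroup $\Aff^p\times V$ is $N$, and the linear map $N_\R\to\R^p\times V$ is injective. So this homomorphism is injective and has discrete image.

{\em Step 4: $L$ is subexponential.} We omit the map $\Gamma\to L$ from the notation. The image of $N$ spans $V$, so there is a closed ball $\cC\subset V$ such that the $\Gamma$-translates of its interior cover $L$. For a compact set $U\subset L$, choose a finite set $S\subset\Gamma$ with $\cC U\subset S\cC$. Then $U^n\subset S^n\cC$. So it suffices to prove that, for every finite $S\subset\Gamma$,
\begin{equation}\label{e:cover}
S^n\ \text{ is covered by } e^{o(n)} \text{ left translates of } \cC .
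\end{equation}
This will also show that $\Gamma/N$ is subexponential, and so prove (b).

We may assume that $S$ is symmetric and contains $1$, that $H=\langle S\rangle$ contains $N$, and that no moving member of $\cB$ is $H$-invariant. Such a block $B$ contains no fixed point of $H$, so it is a proper subinterval of a component $J$ of $H$. One of its endpoints lies in $J$ and has an orbit which misses $B$. Thus Lemma 5 applies to $J$.

Choose $t\in H$ outside the kernels of the finitely many non-zero homomorphisms $\tau_J$ obtained in this way, and add $t^{\pm1}$ to $S$. Choose a point $x_B$ in each moving member $B$ of $\cB$. The maps $\pi$ of Lemma 5 satisfy $|\pi(y)|=O(1+|\ell(y)|)$. So both sequences $W_k=t^k$ and $W_k=t^{-k}$ satisfy (\ref{e:escape}) at the points $x_B$.

Apply Lemma 2 with a small constant $\delta_n=\delta$. Subdivide the classes according to the slopes on the $p$ invariant affine blocks. These slopes form a homomorphism to an abelian group, so they take polynomially many values on $S^n$.

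If $u,v$ are in the same class, then $w=W^{-1}u^{-1}vW$ keeps each $x_B$ inside $B$. So $w\in\Gamma_\cB=P$, and by the subdivision $w\in N$. If $\delta$ is small enough, we also get $\|\bar w\|\le1$. Let $A$ be the automorphism of $V$ given by conjugation by $t$. We have shown that, for either choice of sign, $S^n$ splits into $e^{o(n)}$ classes such that, within a class,
\begin{equation}\label{e:class}
u^{-1}v\in N\qquad\text{and}\qquad\big\|A^{\pm\nu n}\big(\overline{u^{-1}v}\big)\big\|\le1 .
\end{equation}

We claim that all eigenvalues of $A$ have modulus one. If not, then after inverting $t$ if necessary, there is a non-zero real-linear map $\chi:V\to\mathbb C$ with $\chi\circ A=\mu\chi$ and $|\mu|>1$. Choose $v_0\in N$ with $\chi(\bar v_0)\ne0$, and $m$ with $|\mu|^m\ge3$. The $2^j$ elements
\begin{equation}\label{e:digits}
v_0^{e_0}t^m\,v_0^{e_1}t^m\cdots v_0^{e_{j-1}}t^m\,t^{-mj},\qquad e_i\in\{0,1\},
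\end{equation}
belong to $N\cap S^n$, where $n$ is a fixed multiple of $j$. Their images under $\chi$ are the numbers $\chi(\bar v_0)\sum e_i\mu^{mi}$, which are at mutual distance at least $|\chi(\bar v_0)|/2$. For large $j$, two of these elements lie in the same class. Then (\ref{e:class}) with the plus sign bounds $|\mu|^{\nu n}$ independently of $n$, which is absurd.

By the claim, $\|A^{\pm\nu n}\|$ grows at most polynomially. By (\ref{e:class}), each class lies in a left translate of a ball of $V$ of polynomial radius. Such a ball is covered by polynomially many translates of $\cC$. This proves (\ref{e:cover}).

{\em Step 5: the converse.} Let $L$ be admissible. Replacing it by $L\times\R$ if necessary, we may assume $q=\dim L\ge1$. Cut $I$ into $p+q$ intervals. Let the factors of $\Aff^p$ act on the first $p$ of them as in Lemma 7. Let $L$ act on the others as in Lemma 8, with $\phi$ running over a basis $\phi_1,\dots,\phi_q$ of the dual of $L^0$. All derivatives equal $1$ at the junctions, so we get a homomorphism $\Aff^p\times L\to G$.

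Suppose that the images of elements $(a_n,g_n)$ tend uniformly to the identity. Then $a_n\to1$. Also $g_n\in L^0$ for large $n$, and $\phi_i(g_n)\to0$ for every $i$. So $(a_n,g_n)\to1$. Hence every discrete subgroup of $\Aff^p\times L$ acts faithfully and $C_0$-discretely. $\square$

{\bf Proof of Theorem B.} If $L$ is compactly generated and of polynomial growth, the action in Step 5 can be taken of class $C^{1+c}$ by Lemma 8.

Conversely, let $\Gamma=\langle S\rangle\le\Diff_+^{1+c}(I)$ be finitely generated and $C_0$-discrete, and let $N,V,L$ be as above. Then $L$ is compactly generated. By Theorem A(a) and Navas' theorem, every finitely generated subgroup of $[\Gamma,\Gamma]$ is virtually nilpotent. So $\Gamma$ is elementary amenable. A finitely generated elementary amenable group of subexponential growth is virtually nilpotent {\bf [C]}. Hence $\Gamma/N$ is virtually nilpotent, and $\Gamma$ is virtually polycyclic.

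It remains to see that $L$ has polynomial growth. Every element of $\Gamma$ acts on $V$ with eigenvalues of modulus one. Otherwise, using it or its inverse in place of $t$ in (\ref{e:digits}), we would get exponentially many uniformly separated points of $V$ in $S^n$, contrary to (\ref{e:cover}). By the Lie--Kolchin theorem, a subgroup of finite index in $\Gamma$ acts on $V\otimes\mathbb C$ by triangular matrices. Consequently, the elements of $S^n$ act on $V$ with norm bounded by a polynomial in $n$.

Finitely generated virtually nilpotent groups have polynomial Dehn function {\bf [GHR]}. So a word of length $2n$ which is trivial in $\Gamma/N$ is a product of polynomially many conjugates of defining relators, by words of polynomial length. Its image in $V$ therefore has polynomially bounded norm. Since $\Gamma/N$ has polynomial growth, $S^n$ is covered by polynomially many left translates of $\cC$. As in Step 4, this gives polynomial growth of $L$. $\square$

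For Theorem C we need three known facts, all proved in {\bf [N2}, Chapter 4{\bf ]}. A finitely generated subgroup of $\Diff_+^2(I)$ without a free subsemigroup on two generators is abelian (Navas). An irreducible abelian subgroup of $\Diff_+^2(I)$ acts freely on $(0,1)$ (Kopell). If $g\in\Diff_+^2(I)$ has no fixed point in $(0,1)$, its centralizer in $G$ is contained in the flow of a nowhere vanishing $C^1$ vector field on $(0,1)$ (Szekeres, Kopell).

{\bf Proof of Theorem C.} (a) Discrete subgroups of $\Aff^p$ have the required $C^\infty$ actions by Lemma 7.

Conversely, let $\Gamma\le\Diff_+^2(I)$ be $C_0$-discrete, and let $N$ be as above. We first show, by Kopell's distortion argument, that $N$ acts trivially on every moving affine block $B$. Choose $t\in\Gamma$ with $t(B)\ne B$. The intervals $t^n(B)$, $n\in\Z$, are disjoint. So the oscillation of $\log(t^n)'$ on $B$ is at most the total variation $M$ of $\log t'$.

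Let $v\in N$, and put $a_n=\phi_B(t^{-n}vt^n)$. Fix $m\ge1$. The map $v^m$ preserves the intervals $t^n(B)$, whose lengths tend to zero, so its derivative on them tends to $1$ as $|n|\to\infty$. Hence $t^{-n}v^mt^n$ has derivative at least $e^{-M-1}$ on $B$ for large $|n|$. In the affine coordinate this map is the translation by $ma_n$. Large translations make the ordinary length of a fixed compact segment of $B$ arbitrarily small. So $\limsup_{|n|\to\infty}|ma_n|$ is bounded independently of $m$, and $a_n\to0$ as $|n|\to\infty$.

But $t$ acts on $N\cong\Z^k$ by an invertible matrix, so $a_n=\sum_jQ_j(n)\mu_j^n$ with polynomials $Q_j$ and distinct $\mu_j\ne0$. Such a sequence tends to zero in both directions only if it vanishes. Thus $\phi_B(v)=a_0=0$.

Now let $J$ be a component of $\Gamma$. If the action on $J$ is minimal, it is affine by Lemma 4. If not, every affine block which meets $J$ is moving, and we claim that $N$ acts trivially on $J$. Otherwise, some $v\in N$ sends an open interval $K\subset J$ off itself. Then $K$ contains no block, and it meets no moving affine block, contrary to Lemma 6.

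So, in the non-minimal case, $\Gamma$ acts on $\bar J$ through the subexponential group $\Gamma/N$. By the three facts above, this action is abelian, is free on $J$, and is contained in a flow. Hence it is conjugate to an action by translations.

Thus $\Gamma$ is conjugate to an affine group on each component. Let $J_1,\dots,J_p$ be the components of length greater than $\epsilon$. An element which is close to the identity on each of them is trivial. So $\Gamma$ embeds as a discrete subgroup of $\Aff^p$.

(b) Use this embedding. The group $N_0=\Gamma\cap\R^p$ of translations contains $[\Gamma,\Gamma]$ and is a lattice in its linear span $V_0$. Call an index $j$ {\em active} if the $j$-th coordinate is not identically zero on $V_0$. Let $g$ be one of the given generators, with slopes $\lambda_1,\dots,\lambda_p$.

If $j$ is active and $\lambda_j\ne1$, then $N_0$ acts on $J_j$ as a dense group of translations. This group lies in the flow of a $C^1$ vector field, and the time of the flow is an affine coordinate. So the affine coordinate is of class $C^1$, and $\lambda_j$ is the derivative of $g$ at its fixed point in $J_j$. Hence $\kappa^{-1}<\lambda_j<\kappa$ for every active $j$.

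Conjugation by $g$ induces on $V_0$ a diagonalizable map $A$ whose eigenvalues are among these $\lambda_j$. Since $\kappa+\kappa^{-1}=3$, the eigenvalues of $A+A^{-1}-2$ lie in $[0,1)$. This map preserves the lattice $N_0$ and its powers tend to zero, so it is nilpotent. Being diagonalizable, it vanishes. Therefore $A=1$, and $\lambda_j=1$ for every active $j$.

So $\Gamma$ acts by translations in the active coordinates, while $[\Gamma,\Gamma]\le N_0$ acts trivially in the others. Hence $\Gamma$ is abelian.

For sharpness, let the non-abelian group $\Sigma$ act on the two halves of $I$ as in Lemma 7. The derivative of $t$ takes the values $\lambda\rho(\lambda y)/\rho(y)$ with $\lambda=\kappa^{\pm1}$. These lie in $[\kappa^{-1},\kappa]$, because $-2\le y\rho'/\rho\le0$. The derivative of $a$ is $\rho(y+\eta)/\rho(y)$. It tends uniformly to $1$ as $\eta\to0$, because $\rho'/\rho$ is bounded. So for small $\eta$ both generators satisfy $\kappa^{-1}\le g'\le\kappa$. $\square$

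\vspace{1cm}

{\bf References:}

[A1] Akhmedov, A. \ A weak Zassenhaus Lemma for discrete subgroups of Diff(I). \ {\em Algebr. Geom. Topol.} {\bf 14} (2014), 539--550.

[A2] Akhmedov, A. \ Questions and remarks on discrete and dense subgroups of Diff(I). \ arXiv:1311.6782.

[A3] Akhmedov, A. \ On groups of homeomorphisms of the interval with finitely many fixed points. \ arXiv:1503.03850.

[BMNR] Bonatti, C., Monteverde, I., Navas, A., Rivas, C. \ Rigidity for $C^1$ actions on the interval arising from hyperbolicity I: solvable groups. \ {\em Math. Z.} {\bf 286} (2017), 919--949.

[C] Chou, C. \ Elementary amenable groups. \ {\em Illinois J. Math.} {\bf 24} (1980), 396--407.

[EK] Escayola, M., Kleptsyn, V. \ Critical regularity of nilpotent groups acting on one-dimensional compact manifolds. \ arXiv:2603.28185.

[GHR] Gersten, S., Holt, D., Riley, T. \ Isoperimetric inequalities for nilpotent groups. \ {\em Geom. Funct. Anal.} {\bf 13} (2003), 795--814.

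[KMST] Kim, S.-h., Matte Bon, N., de la Salle, M., Triestino, M. \ Subexponential growth and $C^1$ actions on one-manifolds. \ {\em Int. Math. Res. Not.} {\bf 2025}, no. 13; arXiv:2410.02614.

[N1] Navas, A. \ Growth of groups and diffeomorphisms of the interval. \ {\em Geom. Funct. Anal.} {\bf 18} (2008), 988--1028.

[N2] Navas, A. \ {\em Groups of circle diffeomorphisms.} \ University of Chicago Press, 2011.

[P] Plante, J. \ Solvable groups acting on the line. \ {\em Trans. Amer. Math. Soc.} {\bf 278} (1983), 401--414.

[R] Raghunathan, M. S. \ {\em Discrete subgroups of Lie groups.} \ Springer-Verlag, 1972.

[Th] Thurston, W. \ A generalization of the Reeb stability theorem. \ {\em Topology} {\bf 13} (1974), 347--352.

[Ts] Tsuboi, T. \ $\Gamma_1$-structures avec une seule feuille. \ {\em Ast\'erisque} {\bf 116} (1984), 222--234.

\end{document}
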